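\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathcal K}
\newcommand{\PSL}{\operatorname{PSL}}

\title[Time-changes and sparse equidistribution]{Failure of sparse equidistribution for time-changes of horocycle flows, and the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tanis and Vishe asked whether Shah's conjecture, on horocycle orbits sampled at the times $j^{1+\gamma}$, extends to time-changes of the horocycle flow on a compact quotient of $\PSL(2,\RR)$. We show that it fails in every class of finite smoothness. For $r<\max\{\gamma,2\gamma/(1+\gamma)\}$, a $C^r$-small time-change can give the sampled orbit any limit distribution, and for $r<\gamma/2$ it can make the sampled orbit converge. Along the squares, equidistribution fails for a generic $C^1$ time-change. The first threshold is sharp: after an arbitrarily slowly growing random perturbation of the times, every orbit of every time-change of higher regularity is equidistributed.
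\end{abstract}
\maketitle

\section{Introduction}

Put $G=\PSL(2,\RR)$, fix a lattice $\Gamma\subset G$ for which $M=\Gamma\backslash G$ is compact, and let $dg$ be the invariant probability measure on $M$. The matrices
$$
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
Y=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad
Z=\begin{pmatrix}0&0\\1&0\end{pmatrix}
$$
generate one-parameter groups $n(t)$, $a(t)$, $\bar n(t)$. We regard them as vector fields on $M$, and let $d$ be the Riemannian distance for which they are orthonormal. We write $(g\cdot f)(x)=f(xg)$. The spaces $C^r(M)$ are the usual ones (H\"older spaces if $r\notin\ZZ$). The Sobolev space $W^k(M)$ has the norm $(\sum_B\|Bf\|_2^2)^{1/2}$, where $B$ runs over the words of length at most $k$ in $X,Y,Z$.

A positive continuous function $\rho$ on $M$ defines a time-change $n^\rho$ of the horocycle flow by
$$
xn^\rho(\tau_\rho(x,s))=xn(s),\qquad \tau_\rho(x,s):=\int_0^s\rho(xn(u))\,du .
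$$
We use the notation $\tau_h(x,s)$ for arbitrary functions $h$ as well. By Furstenberg's theorem \cite{Fu}, $n^\rho$ is minimal and uniquely ergodic. Its invariant probability measure is $d_\rho g=\rho\,dg/\int\rho\,dg$.

\subsection{Failure of sparse equidistribution for time-changes}
Shah's conjecture (see \cite{S}, and the questions of Margulis \cite{Ma}) states that the sequence $xn(j^{1+\gamma})$ is equidistributed for every $x\in M$ and every $\gamma>0$. Venkatesh \cite{V} proved it for small $\gamma$ depending on the spectral gap, Tanis and Vishe \cite{TV} for $\gamma<1/26$, and Flaminio, Forni and Tanis \cite{FFT} for $\gamma<1/13$. On non-compact quotients, Kanigowski and Radziwi\l\l\ \cite{KR} proved that non-periodic orbits are dense along these times when $\gamma<1$.

Sufficiently smooth time-changes share many properties of the horocycle flow. They are mixing \cite{Mc}, they satisfy Ratner's rigidity theorem \cite{R1}, and for $\rho\in W^6(M)$ they mix and equidistribute at polynomial rates \cite{FU}. Tanis and Vishe \cite[\S1.3]{TV}, working with $\rho\in W^6(M)$, asked whether Shah's conjecture holds for all smooth time-changes. They proved that it does when $\gamma$ is small. Our main theorem gives a negative answer in this class, and in every class of finite smoothness.

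Call a sequence $t_j\to+\infty$ \emph{$\gamma$-sparse} if $t_{j+1}-t_j\gg t_j^{\gamma/(1+\gamma)}$ for large $j$. Examples are $j^{1+\gamma}$, $\lfloor j^{1+\gamma}\rfloor$, and polynomials of degree $1+\gamma$ with positive leading coefficient. Put
$$
r(\gamma):=\max\Big\{\gamma,\frac{2\gamma}{1+\gamma}\Big\},
$$
so that $r(\gamma)=\gamma$ for $\gamma\ge1$.

\begin{theorem}\label{thm:main}
Let $\gamma>0$, let $(t_j)$ be $\gamma$-sparse, and let $0<r<r(\gamma)$. Let $x_0\in M$, let $(y_j)$ be any sequence in $M$, and let $\rho_0\in C^r(M)$ be positive. Then there are a positive function $\rho\in C^r(M)$, as close to $\rho_0$ in $C^r(M)$ as we wish, and a set $E\subset\NN$ with $\#\{j\in E:t_j\le T\}=o(T^{1/(1+\gamma)})$, such that
$$
d\big(x_0n^\rho(t_j),y_j\big)\to0\qquad(j\to\infty,\ j\notin E).
$$
One can take $E=\emptyset$ if
\begin{equation}\label{eq:strong}
r<\frac\gamma2\qquad\text{or}\qquad r<\min\Big\{\gamma,\frac{2\gamma}{1+\gamma}\Big\}.
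\end{equation}
If $(t_j)$ is $\gamma$-sparse for every $\gamma$ and $\rho_0\in C^\infty(M)$, one can take $E=\emptyset$ and $\rho\in C^\infty(M)$.
\end{theorem}

For $t_j=j^{1+\gamma}$ the set $E$ has density zero. Hence every probability measure on $M$ is the limit distribution of $x_0n^\rho(j^{1+\gamma})$ for a dense set of positive $\rho\in C^r(M)$. In the class $W^6(M)\supset C^6(M)$, equidistribution can fail for each $\gamma>6$. For each $\gamma>12$ the sampled orbit can converge to a point, so density fails as well. Likewise $x_0n^\rho(j^3)$ can converge with $\rho\in C^1(M)$, and $x_0n^\rho(j^{\log\log j})$ can converge with $\rho\in C^\infty(M)$.

\subsection{The squares}
For the squares, Theorem \ref{thm:main} covers all H\"older exponents $r<1$. A separate argument reaches the endpoint.

\begin{theorem}\label{thm:squares}
Let $x_0\in M$. For a dense $G_\delta$ set of positive functions $\rho\in C^1(M)$, every probability measure on $M$ is a weak-$*$ limit point of the measures
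$$
\frac1N\sum_{j=1}^N\delta_{x_0n^\rho(j^2)} .
$$
\end{theorem}

\subsection{Sparse equidistribution above the threshold}
The exponent $r(\gamma)$ in Theorem \ref{thm:main} cannot be increased for any $\gamma$.

\begin{theorem}\label{thm:sharp}
Let $\gamma>0$, and let $l_j>0$ satisfy $l_j\to\infty$ and $l_j=o(j^\gamma)$. Let $t_j=j^{1+\gamma}+\omega_j$, where the $\omega_j$ are independent and uniformly distributed in $[0,l_j]$. Then almost surely the following holds. For every $r>r(\gamma)$, every positive $\rho\in C^r(M)$ and every $f\in C(M)$,
$$
\lim_{N\to\infty}\frac1N\sum_{j=1}^Nf(xn^\rho(t_j))=\int_Mf\,d_\rho g\qquad\text{uniformly in }x\in M .
$$
\end{theorem}

These random sequences are $\gamma$-sparse. For almost all of them, the statement ``every orbit of every $C^r$ time-change is equidistributed along $(t_j)$'' is therefore true for $r>r(\gamma)$ and false for $r<r(\gamma)$.

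\subsection{Remarks}
Our results do not decide Shah's conjecture for the horocycle flow itself, or for $C^\infty$ time-changes. They show that the full conjecture cannot be deduced from properties shared by all $C^r$ time-changes, however large $r$ is. We do not know whether one can take $E=\emptyset$ outside the range \eqref{eq:strong}.

The closest earlier counterexamples are Pavlov's uniquely ergodic systems, built to behave badly along a given sparse sequence \cite{P}, and the continuous skew products of Kanigowski, Lema\'nczyk and Radziwi\l\l\ which violate the prime number theorem \cite{KLR}. Here the flow is prescribed up to a small smooth change of speed.

To prove Theorem \ref{thm:main} we first adjust the speed in thin tubes around the orbit. For large $\gamma$ the resulting function is far too rough. The main observation is that it is cohomologous, through a uniformly small transfer function, to a much smoother one, obtained by applying the wave group of the Casimir operator. That group is bounded on $L^2$, and we recover sup norm bounds with negligible loss by letting the orbit meet each target early or late at random.

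Several tools are borrowed. Lemma \ref{lem:returns} and the rescaled norms of \S\ref{ss:norms} are in the spirit of the average width estimates of \cite{FFT}. The differential equation behind Lemmas \ref{lem:burger} and \ref{lem:ergodic} goes back to Ratner \cite{R2} and Burger \cite{Bu}. The logarithmic gain in Theorem \ref{thm:squares} is the one found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT} for random matchings in the plane. The covering argument in Proposition \ref{prop:entropy} is the perceptron proof of a case of the dual Sudakov inequality \cite{PT}.

All implied constants may depend on $\Gamma$.

\section{Close returns and spectral decomposition}

\subsection{Coordinates}
Let $b(\sigma,w)=a(\sigma)\bar n(w)$. In the coordinates $yn(t)b(\sigma,w)$, with $y\in M$ fixed, one has
\begin{equation}\label{eq:fields}
X=e^\sigma\partial_t-2w\partial_\sigma-w^2\partial_w,\qquad Y=\partial_\sigma+w\partial_w,\qquad Z=\partial_w,
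\end{equation}
and $dg\asymp dt\,d\sigma\,dw$ for $|\sigma|\le1$. We use two consequences of cocompactness. First, for $g$ in a fixed compact subset of $G$, the map $g\mapsto yg$ has bounded multiplicity, uniformly in $y$. Second, since $\Gamma$ has no nontrivial unipotent elements, there is $\delta_0>0$ such that, for every $y$, this map is injective on the $\delta_0$-neighbourhood of $\{n(t):|t|\le3\}$. We take $\delta_0$ sufficiently small.

\subsection{Close returns}
Fix $z\in M$ and $0<\delta\le\delta_0$. Two integers $k,k'$ are \emph{$\delta$-close} if there are $t\in[k,k+1]$ and $t'\in[k',k'+1]$ with
$$
|t-t'|\ge1\qquad\text{and}\qquad d(zn(t),zn(t'))\le\delta .
$$

\begin{lemma}\label{lem:returns}
Let $S\ge2$. Each $\delta$-close pair in $[0,S]^2$ can be assigned a type $D$, which is a power of $2$ with $\delta^{-1}\ll D\ll S$, so that the following holds. For all intervals $I,I'\subset[0,S]$, the number of pairs of type $D$ in $I\times I'$ is
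\begin{equation}\label{eq:type}
\ll\delta D\,(1+|I|/D)(1+|I'|/D).
\end{equation}
In particular, the number of $\delta$-close pairs in $I\times[0,S]$ is
\begin{equation}\label{eq:pairs}
\ll\delta S\log S+\delta^2S|I| .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=\Gamma g$. For each close pair choose $t,t'$ as above, and $\xi\in g^{-1}\Gamma g$ such that $\zeta:=n(-t')\xi n(t)$ is within $\delta$ of the identity. Then $\xi\neq e$, because $|t-t'|\ge1$. If $(p,q)$ is the bottom row of $\xi$, that of $\zeta$ is $(p,pt+q)$. With a suitable choice of sign,
\begin{equation}\label{eq:row}
p=O(\delta),\qquad pt+q=1+O(\delta).
\end{equation}
For $D\ge1$, $a_D=a(\log D)$ and $s,s'\in\RR$ we have
\begin{multline}\label{eq:conj}
a_D^{-1}n(-s')\,\xi\,n(s)a_D\\
=n\Big(\frac{t'-s'}D\Big)
\begin{pmatrix}1+O(\delta)&O(\delta)\\pD&1+O(\delta)\end{pmatrix}
n\Big(\frac{s-t}D\Big).
\end{multline}
Take $s=s'=t$ and $D=CS$, with $C$ a large constant. If $|p|\le C^{-2}S^{-1}$, then a conjugate of $\xi$ is within $O(C^{-1}+\delta)$ of the identity, which is impossible since $M$ is compact. Thus $S^{-1}\ll|p|\ll\delta$. Define the type by $1/(2D)<|p|\le1/D$.

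For pairs of type $D$ with $|t-s|,|t'-s'|\le D$, the element \eqref{eq:conj} lies in a fixed compact set, so only $O(1)$ elements $\xi$ occur. Hence $O((1+|I|/D)(1+|I'|/D))$ elements occur for $I\times I'$. Given $\xi$, \eqref{eq:row} confines $t$ to at most two intervals of length $O(\delta D)$, and $t$ determines $t'$ up to $O(\delta)$. Since $\delta D\gg1$, this proves \eqref{eq:type}. Summing over $D$ gives \eqref{eq:pairs}.
\end{proof}

Call an integer $k\in[0,S]$ \emph{$\delta$-isolated} if it is not $\delta$-close to any integer in $[0,S]$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and $\phi\in C_c^\infty(-\frac14,\frac14)$ with $0\le\phi\le\phi(0)=1$. Given a smooth profile $\Phi$ supported in $|\sigma|,|w|\le\delta/4$, with $\Phi(0,0)=1$, define the \emph{bump} $F_k\in C^\infty(M)$ by
$$
F_k(zn(t)b(\sigma,w))=\chi(t-k)\Phi(\sigma,w)\qquad(k<t<k+1,\ |\sigma|,|w|\le\delta/4),
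$$
and $F_k=0$ elsewhere. If $k$ is $\delta$-isolated, then
\begin{equation}\label{eq:bump}
F_k(zn(t))=\chi(t-k)\qquad(0\le t\le S),
\end{equation}
and the bumps of distinct isolated integers have disjoint supports. Indeed, suppose that $zn(t)b(\sigma,w)=zn(t')b(\sigma',w')$ with all four transversal coordinates at most $\delta/4$ in size. Then $d(zn(t),zn(t'))\le\delta$, so $|t-t'|<1$ by isolation, and the two sets of coordinates agree by the choice of $\delta_0$.

\subsection{Rescaled Sobolev norms}\label{ss:norms}
For $\Omega\ge1$ let $\|f\|_{q,\Omega}^2=\sum_B\|Bf\|_2^2$, where $B$ runs over the words of length at most $q$ in $X$, $Y/\Omega$, $Z/\Omega$. Then
\begin{equation}\label{eq:sobolev}
\|f\|_\infty\ll\Omega\|f\|_{2,\Omega}.
\end{equation}
To see this, use the coordinates $yn(t)b(\sigma/\Omega,w/\Omega)$ on $[-1,1]^3$. By \eqref{eq:fields}, the coordinate vector fields are combinations of $X,Y/\Omega,Z/\Omega$ whose coefficients have uniformly bounded derivatives. Moreover $dg\asymp\Omega^{-2}dt\,d\sigma\,dw$. So \eqref{eq:sobolev} follows from Sobolev embedding on the cube.

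The Casimir operator $\Box=-Y^2-\frac12(XZ+ZX)$ commutes with $G$ and satisfies
\begin{equation}\label{eq:casimir}
(Y-\tfrac12)^2+(\Box-\tfrac14)=-XZ .
\end{equation}
The space $L^2(M)$ is the orthogonal sum of its eigenspaces, and its eigenvalues form a closed discrete subset of $\RR$. A bounded function of $\Box$ preserves $C^\infty(M)$ and commutes with $G$ and with $X,Y,Z$.

\begin{lemma}\label{lem:random}
Let $r\ge0$, $q=\lceil r\rceil$ and $\ve>0$. Let $f_j$ be finitely many smooth functions with disjoint supports and $\|f_j\|_{q+3,\Omega}\le A$. Let $b_j\in[-1,1]$ be independent random variables of mean zero, and let $P=\varphi(\Box)$ with $|\varphi|\le1$. Then
$$
\EE\Big\|P\sum_jb_jf_j\Big\|_{C^r}\ll_{r,\ve}\Omega^{r+1+\ve}A .
$$
\end{lemma}

\begin{proof}
Let $B$ be a word of length $i\le q+1$ in $X,Y,Z$, and let $y\in M$. If $\sum|c_j|^2=1$, then \eqref{eq:sobolev} and the disjointness of the supports give
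$$
\Big|\sum_jc_jBPf_j(y)\Big|\ll\Omega^{i+1}\Big\|\sum_jc_jf_j\Big\|_{i+2,\Omega}\le\Omega^{i+1}A .
$$
By duality, $(\sum_j|BPf_j(y)|^2)^{1/2}\ll\Omega^{i+1}A$. Put $h=P\sum b_jf_j$. Khintchine's inequality, integrated over $y$, yields $\EE\|Bh\|_p\ll_p\Omega^{i+1}A$ for every $p<\infty$. For $p>3$, Sobolev embedding on balls of radius $\asymp1/\Omega$ gives $\|u\|_\infty\ll_p\Omega^{3/p}(\|u\|_p+\Omega^{-1}\|\nabla u\|_p)$. Taking $p$ large, we obtain the required bounds for the $C^0$ and $C^q$ norms of $h$. Finally, $\|h\|_{C^r}\ll\Omega^r\|h\|_{\infty}+\Omega^{r-q}\|h\|_{C^q}$.
\end{proof}

\subsection{Geodesic translates modulo coboundaries}
Let $\Pi$ be the spectral projection of $\Box$ for the interval $[\Omega^2/2,2\Omega^2]$. On its range put $L=\sqrt{\Box-1/4}$, so that $L\ge\Omega/2$.

\begin{lemma}\label{lem:burger}
Let $f$ be a smooth function in the range of $\Pi$, and let $v\ge0$. Then $a(v)\cdot f=h+Xu$, where
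\begin{align*}
h&=e^{v/2}\Big(\cos(vL)f+\frac{\sin(vL)}L(Y-\tfrac12)f\Big),\\
u&=-\int_0^ve^{(v+v')/2}\,a(v')\cdot\frac{\sin((v-v')L)}LZf\,dv' .
\end{align*}
\end{lemma}

\begin{proof}
Let $U(v)=e^{-v/2}a(v)\cdot f$. Then $U(0)=f$ and $U'(0)=(Y-\frac12)f$. Since $a(v)\cdot XF=e^vX(a(v)\cdot F)$ for every smooth $F$, \eqref{eq:casimir} gives
$$
U''+L^2U=-e^{v/2}X\big(a(v)\cdot Zf\big).
$$
The lemma is Duhamel's formula for this equation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $\kappa=\gamma/(1+\gamma)$. Thus $\gamma=\kappa/(1-\kappa)$ and $r(\gamma)=\max\{\gamma,2\kappa\}$.

\subsection{Interpolation at one scale}

\begin{proposition}\label{prop:scale}
Let $0<r<r(\gamma)$ and $c>0$. There is $\beta>0$ such that the following holds for all large $T$, with $K=cT^\kappa$. Let $x_0\in M$, let $(s_j)_{j\in J}$ be a $2K$-separated family in $[K,T-K]$, and let $-1\le b_j^-\le0\le b_j^+\le1$. Then there are a set $J'\subset J$ with $|J\setminus J'|\le T^{1-\kappa-\beta}$, choices $b_j\in\{b_j^-,b_j^+\}$, and a real function $h\in C^\infty(M)$ with $\|h\|_{C^r}\le T^{-\beta}$, such that for $0\le s\le T$,
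\begin{equation}\label{eq:interp}
\begin{aligned}
|\tau_h(x_0,s)-b_j|&\le T^{-\beta}&&\text{if }j\in J'\text{ and }|s-s_j|\le K/2,\\
|\tau_h(x_0,s)|&\le T^{-\beta}&&\text{if }|s-s_j|\ge K\text{ for all }j\in J .
\end{aligned}
\end{equation}
Under \eqref{eq:strong} one can take $J'=J$.
\end{proposition}

\begin{proof}
Let $\ve>0$ be small in terms of $r$ and $\gamma$. We shall take either $\ell=1$ or $\ell=KT^{-\ve}$. Put
$$
z=x_0a(\log\ell),\qquad S=T/\ell,\qquad H=K/\ell\ge T^\ve,
$$
and let $\delta$ be one of the two numbers
$$
\delta_1=T^{-\ve}S^{-1/2},\qquad\delta_2=T^{-\ve}\min\{S^{-1/2},K/T\}.
$$
Consider the intervals
$$
I_j^-=\ell^{-1}[s_j-K,s_j-K/2],\qquad I_j^+=\ell^{-1}[s_j+K/2,s_j+K].
$$
They have length $H/2$ and disjoint interiors. Let $\KK_j^\pm$ be the set of $\delta$-isolated integers $k$ with $[k,k+1]\subset I_j^\pm$. Let $J'$ be the set of $j$ for which both $\KK_j^-$ and $\KK_j^+$ have at least $H/4$ elements.

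By \eqref{eq:pairs}, only $O(ST^{-\ve})$ integers of $[0,S]$ are not isolated, so $|J\setminus J'|\ll T^{1-\ve}/K$. If $\delta=\delta_2$, then \eqref{eq:pairs} shows that each $I_j^\pm$ contains only $O(HT^{-\ve}\log T)$ such integers, so $J'=J$.

For $j\in J'$, and a profile $\Phi$ to be chosen, set
$$
f_j=\frac1\ell\Big(\frac1{|\KK_j^-|}\sum_{k\in\KK_j^-}F_k-\frac1{|\KK_j^+|}\sum_{k\in\KK_j^+}F_k\Big),\qquad f=\sum_{j\in J'}b_jf_j .
$$
We have $(a(\log\ell)\cdot f)(x_0n(s))=f(zn(s/\ell))$. By \eqref{eq:bump}, the function $a(\log\ell)\cdot f$ therefore satisfies \eqref{eq:interp} with no error, for any choice of the $b_j$.

\smallskip
\emph{The case $\ell=1$.} Take $\Phi=\phi(\sigma/\delta)\phi(w/\delta)$, any choice of the $b_j$, and $h=f$. Then $\|h\|_{C^r}\ll\delta^{-r}/K$. This is at most a negative power of $T$ if $\delta=\delta_1$ and $r<2\kappa$, and also if $\delta=\delta_2$ and $r<\min\{2\kappa,\gamma\}$.

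\smallskip
\emph{The case $\ell=KT^{-\ve}$.} Now $H=T^\ve$. Take
$$
\Omega=T^{\ve/10}/\delta,\qquad\Phi=e^{i\Omega\sigma}\phi(\sigma/\delta)\phi(\Omega w).
$$
Put $\vartheta=(\delta\Omega)^{-1}=T^{-\ve/10}\ge\Omega^{-1}$. In the variables $t$, $\sigma'=\sigma/\delta$ and $w'=\Omega w$, after conjugation by $e^{i\Omega\sigma}$, \eqref{eq:fields} becomes
\begin{gather*}
X=e^{\delta\sigma'}\partial_t-2w'(i+\vartheta\partial_{\sigma'})-\Omega^{-1}w'^2\partial_{w'},\\
Y/\Omega=i+\vartheta\partial_{\sigma'}+\Omega^{-1}w'\partial_{w'},\qquad Z/\Omega=\partial_{w'} .
\end{gather*}
On the support of a bump, the coefficients and their derivatives are uniformly bounded. Hence $\|F_k\|_{q,\Omega}^2\ll_q\delta/\Omega$, and
\begin{equation}\label{eq:fj}
\|f_j\|_{q,\Omega}\ll_q\ell^{-1}H^{-1/2}\Omega^{-1}T^{\ve/20}.
\end{equation}
In the same variables,
$$
\Omega^{-2}\Box-1=-(Y/\Omega)^2-1+\Omega^{-1}\big(Y/\Omega-XZ/\Omega\big)
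$$
is $\vartheta$ times an operator with uniformly bounded smooth coefficients. Thus $\|(\Omega^{-2}\Box-1)^qf\|_{2,\Omega}\ll_q\vartheta^q$ for every $q$. On the kernel of $\Pi$ we have $|\Omega^{-2}\Box-1|\ge1/2$. Since $\Omega\le T^2$, taking $q$ large and using \eqref{eq:sobolev} gives
\begin{equation}\label{eq:proj}
\|f-\Pi f\|_\infty\le T^{-2}.
\end{equation}

Choose the $b_j\in\{b_j^-,b_j^+\}$ independently at random, with probabilities that make $\EE b_j=0$. By Lemma \ref{lem:burger}, $a(\log\ell)\cdot\Pi f=h+Xu$. We apply Lemma \ref{lem:random} to the three families $f_j$, $\Omega^{-1}(Y-\frac12)f_j$ and $\Omega^{-1}Zf_j$, all of which satisfy \eqref{eq:fj}. The multipliers are $\cos(vL)\Pi$ and $\frac12\Omega L^{-1}\sin(vL)\Pi$. Since translation by $a(v')$ preserves sup norms, we obtain
\begin{align*}
\EE\|h\|_{C^r}&\ll\ell^{1/2}\cdot\Omega^r\ell^{-1}H^{-1/2}T^{\ve/10}=\Omega^rK^{-1/2}T^{\ve/10},\\
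\EE\|u\|_\infty&\ll\ell\cdot\ell^{-1}H^{-1/2}T^{\ve/10}=T^{-2\ve/5}.
\end{align*}
By Markov's inequality, one choice of the $b_j$ satisfies both bounds. For this choice, \eqref{eq:proj} shows that the integrals of $h$ and of $a(\log\ell)\cdot f$ along any orbit segment of length at most $T$ differ by at most $2\|u\|_\infty+T^{-1}$. So the real part of $h$ satisfies \eqref{eq:interp}.

If $\delta=\delta_1$, then $\Omega\le T^{2\ve}(T/K)^{1/2}$, and $\|h\|_{C^r}$ is at most a negative power of $T$ when $r<\gamma$. If $\delta=\delta_2$, then $\Omega\le T^{2\ve}T/K$, and the same holds when $r<\gamma/2$. The two choices of $\ell$ together cover all the stated ranges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose $A\ge2$ with $2/A\le\rho_0\le A/2$, and let $0<\eta<1/A$. Put
$$
J_i=\{j:2^i\le t_j<2^{i+1}\},\qquad T_i=A2^{i+2},\qquad K_i=cT_i^\kappa .
$$
By sparseness, we may fix $c$ so that $t_j-t_{j-1}\ge3AK_i$ for $j\in J_i$ and $i$ large. By minimality, there are $\ve_i\to0$ such that every horocycle segment of length $i$ is $\ve_i$-dense. Take $i_0$ large, and in particular so large that $\sum_{i\ge i_0}AiT_i^{-\beta}<\eta$.

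We construct functions $\rho^{(i)}$ with values in $[1/A,A]$, starting from $\rho^{(i_0)}=\rho_0$. Write $\tau_i=\tau_{\rho^{(i)}}(x_0,\cdot)$. For $j\in J_i$ let $s_j=\tau_i^{-1}(t_j)$. These points are $3K_i$-separated and lie in $[K_i,T_i-K_i]$. Choose $s_j^+\in[s_j-i,s_j]$ and $s_j^-\in[s_j,s_j+i]$ with $d(x_0n(s_j^\pm),y_j)\le\ve_i$, and put
$$
b_j^\pm=\frac{t_j-\tau_i(s_j^\pm)}{Ai}.
$$
Let $J_i'$, $(b_j)$ and $h_i$ be given by Proposition \ref{prop:scale}. Let $s_j^*\in\{s_j^-,s_j^+\}$ correspond to $b_j$, and set $\rho^{(i+1)}=\rho^{(i)}+Ai\,h_i$. The functions $\rho^{(i)}$ converge in $C^r(M)$ to some $\rho$ with $\|\rho-\rho_0\|_{C^r}<\eta$.

Let $j\in J_i'$. The first line of \eqref{eq:interp} gives $|\tau_{i+1}(s_j^*)-t_j|\le AiT_i^{-\beta}$. Suppose that $i'>i$ and $|\tau_{i'}(s_j^*)-t_j|\le1$. Then for every $j'\in J_{i'}$,
$$
s_{j'}-s_j^*\ge(t_{j'}-t_j-1)/A\ge K_{i'} .
$$
The second line of \eqref{eq:interp} now gives $|\tau_{i'+1}(s_j^*)-\tau_{i'}(s_j^*)|\le Ai'T_{i'}^{-\beta}$. By induction,
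$$
|\tau_\rho(x_0,s_j^*)-t_j|\le\sum_{i'\ge i}Ai'T_{i'}^{-\beta}=o(1).
$$
Hence $x_0n^\rho(t_j)=x_0n(s_j^*+o(1))$, which is within $o(1)$ of $y_j$. The set $E=\bigcup_{i\ge i_0}(J_i\setminus J_i')$ has the required size, and it is empty under \eqref{eq:strong}.

For the last assertion, apply Proposition \ref{prop:scale} for each $r\in\NN$ with $\gamma=3r$, obtaining exponents $\beta_r$. Choose $i_1<i_2<\cdots$ such that the step above works with these parameters for $i\ge i_r$, and such that $\sum_{i\ge i_r}AiT_i^{-\beta_r}<2^{-r}\eta$. Start at $i_1$, and use the parameter $r$ for $i_r\le i<i_{r+1}$. Then $\rho^{(i)}$ converges in every $C^r(M)$. \qed

\section{Proof of Theorem \ref{thm:squares} and Theorem \ref{thm:sharp}}

\subsection{Proof of Theorem \ref{thm:squares}}
For the squares, the bumps used above move each sample by an amount comparable to their $C^1$ norm. We need to gain an unbounded factor.

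\begin{proposition}\label{prop:squares}
Let $\rho_0\in C^1(M)$ be positive, let $(y_j)$ be a sequence in $M$, and let $\eta>0$ be small. For all large $N$ there is a real function $h$ with $\|h\|_{C^1}\ll\eta$ such that $d(x_0n^{\rho_0+h}(j^2),y_j)\le2\eta$ for all but $6\eta N$ of the integers $1\le j\le N$.
\end{proposition}

The theorem follows from this. Let $\mathcal U$ be a non-empty open set of probability measures, and let $N_0\in\NN$. The set of $\rho$ for which the $N$-th empirical measure lies in $\mathcal U$ for some $N\ge N_0$ is open. It is dense by Proposition \ref{prop:squares}, applied to a sequence $(y_j)$ which is equidistributed for some measure in $\mathcal U$. Intersect these sets over $N_0$ and over a countable base of sets $\mathcal U$.

\begin{proof}[Proof of Proposition \ref{prop:squares}]
Suppose that $1/A\le\rho_0\le A$. Let $m$ be a large integer, and let $N$ be large in terms of $m$. In this proof implied constants may depend on $\eta$ and $A$, and they depend on $m$ only where indicated.

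\smallskip
\emph{Step 1: good arcs.} Define $s_j$ by $\tau_{\rho_0}(x_0,s_j)=j^2$. Put $z=x_0$, $S=s_N\le AN^2$, and $I_j=[s_{j-1},s_j]$, so that $j/A\le|I_j|\le2AN$. Let $\delta=\eta_1/N$ and $\delta'=2\cdot8^m\delta$. Call an integer $k\in[0,S]$ \emph{usable} if it is $\delta$-isolated and is not $\delta'$-close to any $k'$ with $|k-k'|\le5AN$.

By \eqref{eq:pairs}, applied to orbit segments of length $O(N)$, the second condition excludes $O_m(N\log N)$ integers. Applying \eqref{eq:pairs} to $[0,S]$, we may thus fix $\eta_1=\eta_1(\eta,A)>0$ so that at most $\eta^2N^2/(2A)$ integers are unusable. Put $K=\lfloor\eta N/(4A)\rfloor$, so that $K\delta\asymp1$. Call $I_j$ \emph{good} if there is a set $\KK_j$ of $K$ usable integers $k$ with $[k-2,k+3]\subset I_j$. If $j\ge\eta N$ and $I_j$ is not good, then $I_j$ has at least $\eta N/(2A)$ unusable integers in its interior. So at most $2\eta N$ of the $I_j$ are not good.

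Let $J'$ be the set of $j<N$ for which $I_j$ and $I_{j+1}$ are good. For $j\in J'$ use minimality to choose $s_j^+\le s_j\le s_j^-$, within $O(1)$ of $s_j$, with $d(x_0n(s_j^\pm),y_j)\le\eta$. Put $b_j^\pm=j^2-\tau_{\rho_0}(x_0,s_j^\pm)=O(1)$. Let $b_j\in\{b_j^-,b_j^+\}$ be independent random variables of mean zero, and put $b_j=0$ for $j\notin J'$. Our aim is to make $\tau_h(x_0,s_j)=b_j$ for most $j$.

\smallskip
\emph{Step 2: a logarithmic profile.} Form the bumps $F_k$ with the profile
$$
\Phi=\frac1m\sum_{i=1}^m\phi\Big(\frac\sigma{2^i\delta}\Big)\phi\Big(\frac w{2^i\delta}\Big),\qquad\text{for which}\quad|\nabla\Phi|\ll\frac1{m(\delta+|\sigma|+|w|)} .
$$
Put $\Psi_j=K^{-1}\sum_{k\in\KK_j}F_k$, $f_j=\Psi_j-\Psi_{j+1}$ and $f=\sum_{j\in J'}b_jf_j$. By the second condition on usable integers, the bumps occurring in a single $f_j$ have disjoint supports, and they satisfy \eqref{eq:bump} on $I_j\cup I_{j+1}$. Thus $\|f_j\|_\infty\ll1/N$, and the integrals of $f_j(x_0n(s))$ over $I_j$ and $I_{j+1}$ are $1$ and $-1$ respectively.

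Let $y\in M$ and $0\le i\le m$. There are $O(4^i)$ isolated integers $k$ for which $x_0n([k,k+1])$ meets the ball $B(y,2^i\delta)$. Indeed, their tubes of transversal radius $\delta/4$ are disjoint, have volume $\gg\delta^2$, and lie within $O(2^i\delta)$ of $yn([-2,2])$. It follows that $\|f\|_\infty\ll4^m/N$, that $\|f\|_{C^2}\ll4^mN$, and that
$$
\sum_j|\nabla f_j(y)|^2\ll\frac1{K^2}\sum_{i=0}^m4^i\Big(1+\frac1{m^24^i\delta^2}\Big)\ll\frac1m .
$$
Therefore $\EE|\nabla f(y)|^4\ll m^{-2}$. This remains true if any one of the $b_j$ is frozen at either of its values.

\smallskip
\emph{Step 3: truncation.} Define
$$
\tilde f(y)=\min_{y'\in M}\big(f(y')+\eta\,d(y,y')\big).
$$
This function is $\eta$-Lipschitz, and $\|\tilde f\|_\infty\le\|f\|_\infty$. The minimum is attained within distance $2\|f\|_\infty/\eta\le8^m\delta$ of $y$. We claim that for each $y$,
\begin{equation}\label{eq:trunc}
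\mathbb P\big(\tilde f(y)\ne f(y)\big)\ll1/m,
\end{equation}
also when one of the $b_j$ is frozen. Morrey's inequality in dimension three gives
$$
\sup_{B(y,R)}|f-f(y)|\ll R\Big(R^{-3}\int_{B(y,R)}|\nabla f|^4\,dg\Big)^{1/4}.
$$
For each of the $6m+1$ radii $R=2^i\delta$ with $|i|\le3m$, the left side exceeds $\eta R/2$ with probability $O(m^{-2})$. Also $|\nabla f(y)|>\eta/2$ with probability $O(m^{-2})$. On $B(y,8^{-m}\delta)$ the gradient varies by $O(2^{-m})$. Outside these exceptional events we thus have $|f(y')-f(y)|\le\eta\,d(y,y')$ on $B(y,8^m\delta)$, which proves \eqref{eq:trunc}.

\smallskip
\emph{Step 4: the error.} Let
$$
e_j=\int_{I_j}\tilde f(x_0n(s))\,ds-(b_j-b_{j-1}).
$$
For $i\in J'$ let $\Delta_i$ denote the difference between the values of a random variable at $b_i=b_i^+$ and at $b_i=b_i^-$. The Efron--Stein inequality gives $\operatorname{Var}e_j\le\sum_i\EE|\Delta_ie_j|^2$. We have $|\Delta_i\tilde f(y)|\ll\|f_i\|_\infty\ll1/N$, and $\Delta_i\tilde f(y)=0$ if $f_i$ vanishes on $B(y,8^m\delta)$.

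If $j\in\{i,i+1\}$, then $\Delta_ie_j=\int_{I_j}\Delta_i(\tilde f-f)(x_0n(s))\,ds$. The integrand is $O(1/N)$, and by \eqref{eq:trunc} it is non-zero with probability $O(1/m)$. Hence $\EE|\Delta_ie_j|^2\ll1/m$.

For all other $j$ we have $|\Delta_ie_j|\ll(n_{j,i}+n_{j,i+1})/N$, where $n_{j,i}$ is the number of $\delta'$-close pairs in $[\lfloor s_{j-1}\rfloor,s_j]\times I_i$. We estimate these numbers by \eqref{eq:type}, noting that all types satisfy $N\ll_mD\ll N^2$. The types $D\le N^{3/2}$ contribute $O_m(N^{1/2})$ to each $n_{j,i}$, and $O_m(N^2)$ to $\sum n_{j,i}$. The other types contribute $O_m(N)$ to each $n_{j,i}$, and $O_m(N^{3/2})$ to the sum. Thus $\sum n_{j,i}^2\ll_mN^{5/2}$, and
$$
\sum_j\operatorname{Var}e_j\ll N/m+O_m(N^{1/2}).
$$

Fix a choice of the $b_j$ with $\sum_j|e_j-\EE e_j|\ll N/\sqrt m$. The function $\tilde f-\EE\tilde f$ is $2\eta$-Lipschitz and is $O_m(1/N)$. Approximate it uniformly, to within $N^{-2}$, by a smooth function $h_1$ with $|\nabla h_1|\le3\eta$. Then
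$$
\int_{I_j}h_1(x_0n(s))\,ds=b_j-b_{j-1}+e_j',\qquad\sum_j|e_j'|\ll N/\sqrt m .
$$

\smallskip
\emph{Step 5: correction.} For good $I_j$, define $\Psi_j^0$ in the same way as $\Psi_j$, but with the profile $\phi(\sigma/\delta)\phi(w/\delta)$. By \eqref{eq:bump}, the function $h_2=\sum c_j\Psi_j^0$ has integral $c_j$ over $I_j$, where we put $c_j=0$ if $I_j$ is not good. Since $K\delta\asymp1$, there is $c_*>0$, independent of $m$ and $N$, such that $\|h_2\|_{C^1}\le\eta$ whenever all $|c_j|\le c_*$.

Put $q_0=0$ and $q_j=q_{j-1}+e_j'+c_j$. For good $I_j$ choose $c_j\in[-c_*,c_*]$ to minimize $|q_j|$. Then $|q_j|\le|q_{j-1}|+|e_j'|-|c_j|$ for every $j$, so $\sum|c_j|\le\sum|e_j'|$. If $I_j$ is good and $q_j\ne0$, then $|c_j|=c_*$. For large $m$ this happens at most $\eta N$ times.

Let $h=h_1+h_2$. Then $|\nabla h|\le4\eta$, $\|h\|_\infty\ll_m1/N$, and $\tau_h(x_0,s_j)=b_j+q_j$. All but $6\eta N$ of the indices satisfy $j\in J'$ and $q_j=0$. For these, the point $s_j^*\in\{s_j^-,s_j^+\}$ corresponding to $b_j$ satisfies $\tau_{\rho_0+h}(x_0,s_j^*)=j^2+O_m(1/N)$. The proposition follows.
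\end{proof}

\subsection{Ergodic integrals of rough functions}
For Theorem \ref{thm:sharp} we need square-root cancellation in ergodic integrals with the loss of only one derivative; compare \cite{FF} and \cite[\S2]{TV}. For $\Omega\ge1$ put
$$
|h|_\Omega^2=\sum_{i=0}^3\Omega^{2-2i}\|h\|_{W^i}^2 .
$$
We use the following part of \cite[Theorem 1.1]{FF}. For an eigenvalue $0<\mu<1/4$ of $\Box$, the $X$-invariant distributions on the $\mu$-eigenspace form a finite-dimensional space, and they are continuous on $W^1(M)$. Let $\mathcal H\subset W^3(M)$ be the common kernel of these distributions, for all such $\mu$, and of the measure $dg$. It is closed and has finite codimension.

\begin{lemma}\label{lem:ergodic}
For $h\in\mathcal H$, $x\in M$, $\Omega\ge1$, $K\ge2$ and $0\le s\le K$,
$$
|\tau_h(x,s)|\ll K^{1/2}(\log K)\,|h|_\Omega .
$$
\end{lemma}

\begin{proof}
The tube $\{xn(t)b(\sigma,w):0\le t\le\Omega,\ |\sigma|,|w|\le1/\Omega\}$ has bounded multiplicity, because right multiplication by $a(\log\Omega)$ turns it into a box of bounded size. Sobolev embedding on its two-dimensional cross-sections gives
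$$
\int_0^\Omega\big(|h|^2+\Omega^{-2}|Zh|^2\big)(xn(t))\,dt\ll|h|_\Omega^2 .
$$
By the Cauchy--Schwarz inequality and subdivision, for all $h\in W^3(M)$ and $\ell>0$,
\begin{equation}\label{eq:trace}
\int_0^\ell\big(|h|+\Omega^{-1}|Zh|\big)(xn(t))\,dt\ll\big(\ell^{1/2}+\ell\,\Omega^{-1/2}\big)|h|_\Omega .
\end{equation}

By density we may take $h\in\mathcal H$ smooth, and we normalize $|h|_\Omega=1$. A dyadic partition of unity at the two ends of $[0,s]$, together with \eqref{eq:trace}, reduces the lemma to the bound
\begin{equation}\label{eq:smooth}
\int\psi(t/\ell)h(xn(t))\,dt\ll\ell^{1/2}\log\ell\qquad(\ell\ge e\Omega),
\end{equation}
uniformly in $x$ and in $\psi\in C_c^\infty(0,1)$ with $\|\psi\|_{C^1}\le1$.

Decompose $h=\sum h_\mu$ into eigenfunctions of $\Box$. Fix $z\in M$. For $v\ge0$ and $\ell=\Omega e^v$ put
\begin{align*}
U_\mu(v)&=\ell^{1/2}\int\psi(t)\,h_\mu(zn(t)a(-\log\ell))\,dt,\\
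Q_\mu(v)&=\ell^{-1/2}\int\psi'(t)\,Zh_\mu(zn(t)a(-\log\ell))\,dt .
\end{align*}
Since $zn(t)a(-\log\ell)=za(-\log\ell)n(\ell t)$, the identity \eqref{eq:casimir} and an integration by parts give
$$
U_\mu''+(\mu-\tfrac14)U_\mu=Q_\mu .
$$
Multiplying the $h_\mu$ by constants of modulus one does not change $|h|_\Omega$. So \eqref{eq:trace} yields $\sum_\mu|U_\mu(v)|\ll e^{v/2}$ and $\sum_\mu|Q_\mu(v)|\ll e^{-v/2}$. The numbers $A_\mu=\int_0^1|U_\mu|+\int_0^\infty|Q_\mu|$ therefore have bounded sum. As $z$ is arbitrary, \eqref{eq:smooth} will follow from
\begin{equation}\label{eq:ode}
|U_\mu(v)|\ll vA_\mu\qquad(v\ge1),
\end{equation}
uniformly in $\mu$.

Suppose that $\mu\ge1/4$. The solution with zero initial data is at most $v\int|Q_\mu|$. Every solution $w$ of the homogeneous equation satisfies $|w(v)|\ll v\int_0^1|w|$ for $v\ge1$, uniformly in $\mu$. This gives \eqref{eq:ode}.

Suppose that $\mu<1/4$, and put $\nu=\sqrt{1/4-\mu}\gg1$. Then
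$$
U_\mu(v)=-\frac1{2\nu}\int_0^\infty e^{-\nu|v-v'|}Q_\mu(v')\,dv'+c_-e^{-\nu v}+c_+e^{\nu v},
$$
and \eqref{eq:ode} follows if $c_+=0$. If $\mu\le0$, then $\nu\ge1/2$, while $U_\mu(v)=o(e^{v/2})$ by unique ergodicity, since $h_\mu$ has mean zero. Hence $c_+=0$. If $0<\mu<1/4$, regard $c_+=\lim e^{-\nu v}U_\mu(v)$ as a linear functional on the smooth vectors of the $\mu$-eigenspace. It is continuous for the $W^3$ norm by the bounds above. It vanishes on functions of the form $XF$, for which $U_\mu(v)=O(\ell^{-1/2})$ after integrating by parts. So it is an invariant distribution, and it vanishes on $h_\mu$ because $h\in\mathcal H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We count the time-changes that can be distinguished along an orbit of length $T$. Put
$$
\theta(r)=1-\frac r2\quad(0<r\le1),\qquad\theta(r)=\frac1{1+r}\quad(r\ge1).
$$
This function is strictly decreasing, and $\theta(r(\gamma))=1/(1+\gamma)$.

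\begin{proposition}\label{prop:entropy}
Fix $r,A,\eta,\ve>0$. For $x\in M$ and large $T$, the real functions $\rho$ with $\|\rho\|_{C^r}\le A$ can be divided into $\exp(O(T^{\theta(r)+\ve}))$ classes, so that any $\rho,\rho'$ in the same class satisfy
$$
\sup_{0\le s\le T}|\tau_\rho(x,s)-\tau_{\rho'}(x,s)|\le\eta .
$$
The implied constant does not depend on $x$.
\end{proposition}

\begin{proof}
It is enough to achieve an error $C\eta$, with $C$ independent of $\eta$. We construct several partitions and take their common refinement. Let $\theta=\theta(r)$, $K=T^{1-\theta}$, $\Lambda=T^{\theta/2}$ and $\Omega_1=(K/\eta)^{1/r}$.

First record $\tau_\rho(x,s)$, to within $\eta$, at the multiples of $K$. This gives $\exp(O(T^\theta\log T))$ classes. It remains to record the integrals of $\rho(xn(u))$ over the intervals $[K\lfloor s/K\rfloor,s]$ with $s\in\eta\ZZ\cap[0,T]$. We call these the \emph{short arcs}. There are $O(T)$ of them.

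A Littlewood--Paley decomposition in local charts gives
$$
\rho=\rho_{\rm low}+\sum_\Omega\rho_\Omega+\rho_{\rm high},
$$
where $\Omega$ runs over the powers of $2$ between $\Lambda$ and $\Omega_1$, and for each $k$,
$$
\|\rho_{\rm low}\|_{C^k}\ll_k\Lambda^k,\qquad\|\rho_\Omega\|_{C^k}\ll_k\Omega^{k-r},\qquad\|\rho_{\rm high}\|_\infty\ll\Omega_1^{-r}.
$$
The last term contributes $O(\eta)$ to each short arc.

Average $\rho_{\rm low}$ along the flow against the kernel $\eta^{-1}\chi(t/\eta)$. This changes its integral over any arc by $O(\eta)$. Cover $M$ by finitely many flow boxes with coordinates $yb(\sigma,w)n(t)$. In these boxes the averaged function has bounded derivatives of each order in the variables $\Lambda\sigma$, $\Lambda w$, $t$. So we have to describe $O(\Lambda^2)$ functions on the unit cube, each bounded in $C^k$, to within $\eta/K$. By Taylor's formula on a grid of mesh $\asymp K^{-1/k}$, this can be done with $\exp(O(\Lambda^2K^{3/k}\log T))$ classes, which is acceptable for large $k$.

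Now fix $\Omega$. We record the short integrals of $\rho_\Omega$ to within $\eta'=\eta/\log T$. Work in the real Hilbert space with norm $|\cdot|_\Omega$, in which $\rho_\Omega$ lies in a ball of radius $R\ll\Omega^{1-r}$. The component of $\rho_\Omega$ orthogonal to $\mathcal H$ lies in a space of bounded dimension, so by \eqref{eq:trace} it requires only $T^{O(1)}$ classes. Let $h$ be the component in $\mathcal H$. By Lemma \ref{lem:ergodic}, the short integrals of $h$ have the form $\langle h,v_i\rangle$, with $v_i\in\mathcal H$ and $|v_i|_\Omega\le V\ll K^{1/2}\log K$.

Start with $h'=0$. As long as $|\langle h-h',v_i\rangle|>\eta'$ for some $i$, replace $h'$ by $h'\pm\eta'V^{-2}v_i$, the sign being that of $\langle h-h',v_i\rangle$. Each step decreases $|h-h'|_\Omega^2$ by at least $\eta'^2V^{-2}$. The process therefore stops after at most
$$
R^2V^2\eta'^{-2}\ll K\Omega^{2-2r}(\log T)^4
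$$
steps, and each step has $O(T)$ possible outcomes. We classify $h$ by the final value of $h'$. For $r\ge1$ we have $K\Omega^{2-2r}\le K\Lambda^{2-2r}=T^\theta$, and for $r\le1$ we have $K\Omega^{2-2r}\le K\Omega_1^{2-2r}\ll T^\theta$. Since there are $O(\log T)$ values of $\Omega$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $r>r(\gamma)$, $A\ge1$, $\eta>0$ and a real $f\in C^1(M)$. Consider the functions
$$
F(t)=f(xn^\rho(t)),\qquad0\le t\le2N^{1+\gamma},
$$
with $x\in M$, $\rho\ge1/A$ and $\|\rho\|_{C^r}\le A$. Put $T=2AN^{1+\gamma}$.

We have $d(xn(s),x'n(s))\ll T^2d(x,x')$ for $0\le s\le T$, and $\rho$ is H\"older. So, up to a uniform error $\eta$ in $F$, we may restrict $x$ to a set of $T^{O(1)}$ points. If $\tau_\rho(x,\cdot)$ and $\tau_{\rho'}(x,\cdot)$ differ by at most $\eta_1$ on $[0,T]$, then their inverses differ by at most $A\eta_1$ on $[0,T/A]$. Since $(1+\gamma)\theta(r)<1$, Proposition \ref{prop:entropy} shows that the functions $F$ have a $2\eta$-net in the sup norm with $e^{o(N)}$ elements.

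For large $N$, all the times $t_1,\dots,t_N$ lie in $[0,2N^{1+\gamma}]$. By Hoeffding's inequality, each element of the net satisfies
$$
\Big|\frac1N\sum_{j=1}^N\big(F(t_j)-\EE F(t_j)\big)\Big|\le\eta
$$
outside an event of probability $2e^{-cN}$, where $c=c(f,\eta)>0$. By the Borel--Cantelli lemma, almost surely the same bound holds with $5\eta$ in place of $\eta$, for all large $N$ and all the functions $F$. Intersect these events over countably many choices of $r,A,\eta$ and a countable dense set of $f$.

Finally, $\EE F(t_j)$ is the average of $f$ along an orbit segment of $n^\rho$ of length $l_j$. By unique ergodicity it tends to $\int f\,d_\rho g$, uniformly in $x$. This proves the theorem.
\end{proof}

\end{document}
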